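# Primes in arithmetic progressions with bilinear weights: level of distribution 5/9

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the primes up to $x$ are equidistributed in a fixed residue class on average over moduli $q_1q_2$ as large as $x^{5/9-\varepsilon}$, with arbitrary divisor-bounded weights $\lambda_1(q_1)\lambda_2(q_2)$. The best previous exponent was $8/15$. For trilinear weights we improve $145/266$ to $223/396$. The main new ingredient is an estimate for the ternary divisor function to moduli with one small factor, valid up to $x^{4/7-\varepsilon}$. The second is a Type II estimate for short factors with no loss from exceptional eigenvalues.

## 1. Introduction

Fix an integer $a\neq0$. For divisor-bounded complex sequences $\lambda_i$ we consider the estimate

$$
\sum_{\substack{q_i\le x^{\theta_i}\ (1\le i\le j)\\ (q_1\cdots q_j,a)=1}}\lambda_1(q_1)\cdots\lambda_j(q_j)\Big(\pi(x;q_1\cdots q_j,a)-\frac{\pi(x)}{\varphi(q_1\cdots q_j)}\Big)\ll_A\frac{x}{(\log x)^A}\quad\text{for all }A>0. \tag{1.1}
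$$

The Bombieri–Vinogradov theorem gives (1.1) when $\sum\theta_i<1/2$. For $j=2$, the exponent $\theta_1+\theta_2$ has been raised as follows.

| Authors | Exponent |
|---|---|
| Bombieri–Friedlander–Iwaniec [BFI1]; see also Fouvry [F2] | $29/56=0.5178\ldots$ |
| Maynard [M1], with absolute values | $11/21=0.5238\ldots$ |
| Li [L1] | $9/17=0.5294\ldots$ |
| Li [L2] | $8/15=0.5333\ldots$ |
| **Theorem 1** | $5/9=0.5555\ldots$ |

Li [L2] also obtained $145/266=0.5451\ldots$ for $j=3$ and $457/814=0.5614\ldots$ for $j=4$. To our knowledge, the results of [L2] are the best previously known.

**Theorem 1.** *Let $\varepsilon>0$ and $\theta_1,\theta_2\ge0$. Suppose that $2\theta_1+\theta_2\le1-\varepsilon$ and that at least one of the following holds:*

*(i) $\theta_1+5\theta_2\le1-\varepsilon$;*

*(ii) $8\theta_1+14\theta_2\le5-\varepsilon$ and $16\theta_1+107\theta_2\le\frac{41}2-\varepsilon$.*

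*Then (1.1) holds with $j=2$. In particular, it holds for $(\theta_1,\theta_2)=(\frac49-\varepsilon,\frac19)$.*

Case (ii) is the main theorem of [L2] with its hypothesis $\theta_1+\theta_2\le\frac8{15}-\varepsilon$ deleted. So our region strictly contains that of [L2].

**Theorem 2.** *Let $\varepsilon>0$ and $\theta_1,\theta_2,\theta_3\geq 0$, and put $\theta'=\theta_2+\theta_3$. Suppose that*

$$
2\theta_1+\theta'\le1-\varepsilon,\qquad 16\theta_1+107\theta'\le\tfrac{41}2-\varepsilon, \tag{1.2}
$$

$$
2\theta_1+5\theta_2+10\theta_3\le2-\varepsilon,\qquad 2\theta_1+10\theta_2+7\theta_3\le2-\varepsilon. \tag{1.3}
$$

*Then (1.1) holds with $j=3$. In particular, it holds for $(\frac{173}{396}-\varepsilon,\frac{25}{396},\frac{25}{396})$, which gives the exponent $\frac{223}{396}=0.5631\ldots$.*

The exponent $8/15$ in [L2] comes from the ternary divisor function $\tau_3$. We remove that obstruction. For a finitely supported function $f$ and $(b,k)=1$, write

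$$
\Delta(f;k,b)=\sum_{n\equiv b\ (k)}f(n)-\frac1{\varphi(k)}\sum_{(n,k)=1}f(n),\qquad \Delta(f;k)=\Delta(f;k,a).
$$

**Theorem 3.** *Let $Q,R\ge1$ satisfy $Q^2R\le x^{1-\varepsilon}$ and $Q^3R^5\le x^{2-\varepsilon}$. Then*

$$
\sum_{\substack{q\le Q,\ r\le R\\(qr,a)=1}}\big|\Delta(\tau_3\mathbf 1_{[1,x]};qr)\big|\ll_A \frac{x}{(\log x)^{A}} .
$$

For moduli of size $x^\theta$, the Type III method of [Pol] and [M3] needs a factor between $x^{4\theta-2}$ and $x^{2-3\theta}$. When $\theta>8/15$, such a factor is too large for the Type II estimate of [L2]. Theorem 3 instead needs a factor between $x^{2\theta-1}$ and $x^{1-3\theta/2}$, which is compatible with that estimate.

**The new steps.**

1. After Poisson summation, the hyper-Kloosterman sum modulo $qr$ has a factor modulo $r$ that depends on $q$ only through $q\bmod r$. We keep this residue class outside Cauchy's inequality, so that $r$ drops out of the conductor (§3). This is in the spirit of Heath-Brown's $q$-analogue of van der Corput's method and of Maynard's de-amplification [M1].

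2. For convolutions with a short factor, we remove the loss caused by possible exceptional eigenvalues in an estimate of Fouvry [F2] (§4). We use Pascadi's framework [P1]. His large sieve inequality for dispersion coefficients assumes a larger level than we have, so we prove the inequality we need by a direct count (Lemma 6).

All other inputs are stated in §2. One of them, (E1), is the Type II estimate of the preprint [L2].

## 2. Notation and quoted results

Put $\mathcal L=\log x$ and $z=x^{1/(\log\log x)^3}$. An integer is *rough* if it has no prime factor below $z$, and $\mathbf 1_z$ is the indicator function of the rough integers. We write $n\sim N$ for $N<n\le2N$. A star on a sum restricts it to reduced residues. Moduli in $\Delta(f;k)$ are always coprime to $a$.

The constant $\kappa>0$ is arbitrarily small, and $F\lessapprox G$ means $F\ll_\kappa x^{O(\kappa)}G$. A quantity is *negligible* if it is $O_A(x\mathcal L^{-A})$ for every $A$. Rapidly decaying tails, which are $O_A(x^{-A})$, are dropped without comment.

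A sequence $\alpha$ on $n\sim N$ satisfies the *Siegel–Walfisz condition* if

$$\Delta(\alpha\mathbf 1_{(\cdot,d)=1};k,b)\ll_A\tau(d)^{O(1)}N(\log N)^{-A}$$

uniformly in $d,k,b$. We call $\alpha$ *good of length $N$* if it is also divisor-bounded and supported on rough integers.

Suppose that $g$ is supported on $n\ll x$ and $g(n)\ll(\tau(n)\mathcal L)^{O(1)}$. Then

$$
\sum_{k\ll x^{3/5}}\tau(k)^{O(1)}|\Delta(g;k)|\ll (x\|g\|_1)^{1/2}\mathcal L^{O(1)}+x^{2/3}. \tag{2.1}
$$

Indeed, apart from the term $n=a$, the left side is $\ll\mathcal L^{O(1)}\sum_n|g(n)|\tau(|n-a|)^{O(1)}$, and we apply Cauchy's inequality.

### Convolution estimates

In each statement $\eta>0$ is fixed. The sequences $\alpha,\beta,\gamma$ are good, their lengths are at least $x^\eta$, and the product of the lengths is $\asymp x$. Each inequality between exponents is required to hold with a margin $\eta$.

**(E1)** (Li [L2, Corollary 1.5].) Let $\alpha$ have length $x^\nu$. Suppose that
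$$\theta_1<\nu<1-\theta_1,\qquad \theta_1+8\theta'<\tfrac32,\qquad 16\theta_1+107\theta'<\tfrac{41}2.$$
Then $\sum_{q\sim x^{\theta_1}}\sum_{r\sim x^{\theta'}}\lambda(q)\lambda'(r)\Delta(\alpha*\beta;qr)$ is negligible for all divisor-bounded $\lambda,\lambda'$.

**(E2)** (Fouvry [F1, Théorème 1].) If $\alpha$ has length $x^\nu$ and $2\theta-1<\nu<\frac56-\frac43\theta$, then $\sum_{k\sim x^\theta}|\Delta(\alpha*\beta;k)|$ is negligible.

**(E3)** Let $\alpha$ and $\beta$ have lengths $x^s$ and $x^t$, with $s+t>\theta$. Then $\sum_{k\sim x^\theta}|\Delta(\alpha*\beta*\gamma;k)|$ is negligible under either of these sets of conditions:

- (a) (Maynard [M1, Proposition 8.3].) $\ \theta<\frac7{10}$, $\ t<1-\theta$, $\ s+t<\frac{153}{224}-\frac\theta7$, $\ 4s+t<\frac{57}{32}-\theta$.
- (b) ([BFI2, Theorem 3].) $\ 2s+3t<1+\theta$, $\ 5s+2t<2$, $\ 4s+3t<2$.

By (2.1) and Cauchy's inequality, weights $\tau(k)^{O(1)}$ may be inserted in (E2) and (E3). We use (E2) only for case (ii) of Theorem 1.

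### Sums of Kloosterman sums

All size parameters here are $x^{O(1)}$. For a level $\mathfrak q$ and a sequence $(b_k)_{k\sim K}$, put

$$
\mathcal M_{\mathfrak q}(X,(b_k))=\max_{\mathfrak a}\sum_{j}X^{2\vartheta_j}\Big|\sum_{k\sim K}b_k\rho_{j\mathfrak a}(k)\Big|^2 .
$$

The sum is over an orthonormal basis of Maass cusp forms for $\Gamma_0(\mathfrak q)$ with eigenvalues $\frac14-\vartheta_j^2$, $\vartheta_j>0$. The $\rho_{j\mathfrak a}$ are their Fourier coefficients, normalised as in [DI]. The maximum is over the cusps with $\mu(\mathfrak a)=1/\mathfrak q$ in the notation of [DI], with the scaling matrices fixed in [P1].

We say that $(b_k)$ has property $\mathrm{LS}(\mathfrak q,A,Y)$ if $A\ge\|b\|_2$ and

$$
\mathcal M_{\mathfrak q}\big(X,(e(k\xi/K)b_k)\big)\lessapprox\Big(1+\frac K{\mathfrak q}\Big)A^2\quad\text{whenever }\xi\in\mathbb R,\ \ 0<X\ll\max\Big(1,\frac{\mathfrak q}K\Big)\frac{Y}{1+\xi^2}.
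$$

This is [P2, Assumption 3.2]. We use automorphic forms only through the following three facts.

**(K1)** ([DI, Theorems 2 and 5].) Every sequence has $\mathrm{LS}(\mathfrak q,\|b\|_2,1)$.

**(K2)** ([P1, Corollary 3.10].) Fix a nonzero smooth $\Phi\ge0$ with compact support in $(0,\infty)$. For $X\ge1$,

$$
\mathcal M_{\mathfrak q}(X,(b_k))\lessapprox\Big|\sum_{c\equiv0\ (\mathfrak q)}\frac1c\sum_{k_1,k_2}\overline{b_{k_1}}b_{k_2}S(k_1,k_2;c)\,\Phi\Big(\frac{X\sqrt{k_1k_2}}c\Big)\Big|+\Big(1+\frac K{\mathfrak q}\Big)\|b\|_2^2 .
$$

**(K3)** (Pascadi's refinement of [DI, Theorem 12]; see [P1, §5], Corollary 18 in the earlier arXiv numbering, and [P2, §3].) Fix a smooth $g$ with compact support in $(0,\infty)$. Suppose that for each coprime pair $r\sim\mathsf R$, $s\sim\mathsf S$, the sequence $(b_{k,r,s})_{k\sim K}$ has $\mathrm{LS}(rs,A_{r,s},Y)$. Then

$$
\sum_{r,s,k}b_{k,r,s}\sum_{\substack{c,d\\(rd,sc)=1}}g\Big(\frac c{\mathsf C}\Big)g\Big(\frac d{\mathsf D}\Big)e\Big(\pm k\frac{\overline{rd}}{sc}\Big)\lessapprox\Big(\sum_{r,s}A_{r,s}^2\Big)^{1/2}\mathcal I,
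$$

where

$$
\mathcal I^2=\mathsf D^2K\mathsf R+\Big(1+\frac{\mathsf C^2}{\mathsf R^2\mathsf SY}\Big)^{1/2}\mathsf{CS}(\mathsf C+\mathsf{DR})(\mathsf{RS}+K).
$$

The exponent $1/2$ in $\mathcal I^2$ comes from Selberg's bound $2\vartheta_j\le1/2$, which suffices here.

## 3. Three smooth variables

**Proposition 4.** *Let $0<\varepsilon\le1/2$, and let $Q,R\ge1$ satisfy $Q^2R\le x^{1-\varepsilon}$ and $Q^3R^5\le x^{2-\varepsilon}$. Let $N_1,N_2,N_3\ge1/2$ with $X=N_1N_2N_3\ll x$. Let $\psi_1,\psi_2,\psi_3$ be smooth and supported in $[1/2,2]$, with $\psi_i^{(j)}\ll_j\mathcal L^{O(j)}$. Put*

$$f(n)=\sum_{n_1n_2n_3=n}\ \prod_i\psi_i(n_i/N_i).$$

*Then, uniformly in the integer $b$,*

$$
\sum_{\substack{q\le Q,\ r\le R\\(qr,b)=1}}|\Delta(f;qr,b)|\lessapprox x^{1-\varepsilon/20}.
$$

*Proof.* We shall prove, for all $1/2\le Q,R\le x$, that

$$
\Sigma:=\sum_{\substack{q\sim Q,\ r\sim R\\(q,r)=(qr,b)=1}}\mu^2(q)\,|\Delta(f;qr,b)|\lessapprox Q^{3/2}R^{5/2}+X^{1/2}\big(Q^{1/2}R+QR^{1/2}\big). \tag{3.1}
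$$

This suffices. Indeed $\Delta(f;k,b)\lessapprox x/k$, so the moduli $k=qr$ whose squarefull part exceeds $x^{\varepsilon/10}$ contribute $\lessapprox x^{1-\varepsilon/20}$. For any other modulus, let $q'$ be the product of the primes $p\mid q$ with $p^2\nmid k$, and let $r'=k/q'$. Then $q'\le Q$ is squarefree, $(q',r')=1$, and $r'\le Rx^{\varepsilon/10}$. Now apply (3.1) dyadically, noting that $QR^2\le(Q^3R^5)^{2/5}\le x^{4/5}$.

**Step 1: Poisson summation.** For $\mathbf h\in\mathbb Z^3$ put

$$
T(\mathbf h;b,k)=\sum_{y_1y_2y_3\equiv b\ (k)}e\Big(\frac{h_1y_1+h_2y_2+h_3y_3}k\Big).
$$

Then

$$
\sum_{n\equiv b\ (k)}f(n)=\frac X{k^3}\sum_{\mathbf h}\prod_i\widehat\psi_i\Big(\frac{h_iN_i}k\Big)\,T(\mathbf h;b,k).
$$

We obtain $\Delta(f;k,b)$ by subtracting the mean over reduced classes $b$. For $k\asymp QR$ we may truncate to $|h_i|\le H_i:=x^\kappa QR/N_i$.

The terms with $h_1h_2h_3=0$ do not depend on $b$, so they cancel. From now on $0<|h_i|\le H_i$. We write $h=h_1h_2h_3$ and $H=H_1H_2H_3$, and we may assume that each $H_i\ge1$.

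The mean of $T$ over $b$ is a product of three Ramanujan sums divided by $\varphi(k)$. It is therefore at most $\prod_i(h_i,k)/\varphi(k)$ in size, and it contributes $\lessapprox1$ to $\Sigma$.

We separate $k$ from $\mathbf h$ by the identity $\widehat\psi_i(h_iN_i/k)=k\int\psi_i(ky)e(-h_iN_iy)\,dy$, in which $y\asymp1/(QR)$. This gives

$$
\Sigma\lessapprox1+\frac1H\sum_{r\sim R}\sum_{\mathbf h}\Big|\sum_{q\sim Q}c_{q,r}T(\mathbf h;b,qr)\Big| \tag{3.2}
$$

for some $|c_{q,r}|\le1$ supported on the pairs occurring in (3.1).

**Step 2: the complete sums.** By the Chinese remainder theorem,

$$
T(\mathbf h;b,qr)=T(\mathbf h;b\bar r^3,q)\,T(\mathbf h;b\bar q^3,r).
$$

Consider first the modulus $r$. Let $G(\chi,n)=\sum_{y\bmod r}\chi(y)e(ny/r)$. Then $\sum_{n\bmod r}|G(\chi,n)|^2=r\varphi(r)$, and $|G(\chi,n)|$ is constant on the $\varphi(r/(n,r))$ multiples of $n$ by units. Hence $|G(\chi,n)|^2\le r(n,r)$. There are $\lessapprox1$ cube roots of unity modulo $r$, so Parseval's identity gives

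$$
\sum_{u\bmod r}^*|T(\mathbf h;b\bar u^3,r)|^2\lessapprox\frac1{\varphi(r)}\sum_{\chi\bmod r}\prod_i|G(\chi,h_i)|^2\le r^3\prod_i(h_i,r). \tag{3.3}
$$

For the squarefree modulus $q$, define

$$
F(h;b,q)=T((h,1,1);b,q)=\sum_{y\bmod q}^*S(1,b\bar y;q)\,e(hy/q). \tag{3.4}
$$

For a prime $p$, direct evaluation gives $T(\mathbf h;b,p)=F(h;b,p)+E_p(\mathbf h)$. Here $E_p(\mathbf h)$ equals $0$, $-p$ or $p^2-2p$ according as $p$ divides at most one, exactly two, or all three of the $h_i$. With $E_g=\prod_{p\mid g}E_p$ we obtain

$$
T(\mathbf h;b,q)=\sum_{gt=q}E_g(\mathbf h)F(h;b\bar g^3,t),\qquad |E_g(\mathbf h)|^2\le g\prod_i(h_i,g). \tag{3.5}
$$

**Step 3: Cauchy's inequality with $q\bmod r$ outside.** Insert (3.5) in (3.2), and fix coprime $r$ and $g$. Put $P=Q/g$ and $b_t=b\,\overline{gr}^{\,3}\bmod t$. Splitting $q=gt$ into classes $u$ modulo $r$, we must bound

$$
\Sigma_{r,g}=\sum_{u\bmod r}^*\sum_{\mathbf h}\big|E_g(\mathbf h)T(\mathbf h;b\bar u^3,r)\big|\ \Big|\sum_{\substack{t\sim P\\gt\equiv u\ (r)}}c_{gt,r}F(h;b_t,t)\Big|.
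$$

Choose a Schwartz function $W\ge\mathbf 1_{[-1,1]}$ with $\widehat W$ supported in $[-1,1]$. We apply Cauchy's inequality, using (3.3), (3.5) and the bound $\sum_{\mathbf h}\prod_i(h_i,gr)\lessapprox H$. Each $h$ comes from $\lessapprox 1$ triples $\mathbf h$, so

$$
\Sigma_{r,g}^2\lessapprox gR^3H\sum_{\substack{t_1,t_2\sim P\\t_1\equiv t_2\ (r)}}\Big|\sum_{h\in\mathbb Z}W\Big(\frac hH\Big)F(h;b_{t_1},t_1)\overline{F(h;b_{t_2},t_2)}\Big|,
$$

where $t_1,t_2$ are squarefree and coprime to $bgr$.

By (3.4), Weil's bound and Poisson summation, the sum over $h$ is $\lessapprox PH$ times the number of pairs of reduced residues $y_i\bmod t_i$ with

$$\|y_1/t_1-y_2/t_2\|\le1/H.$$

The difference $y_1/t_1-y_2/t_2$ is a multiple of $1/[t_1,t_2]$, and it takes each value modulo $1$ at most $(t_1,t_2)$ times. It can be $0$ modulo $1$ only if $t_1=t_2$. So the number of pairs is $\ll P^2/H+P\mathbf 1_{t_1=t_2}$.

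There are $\ll P(1+P/R)$ pairs $t_1\equiv t_2\pmod r$. Therefore

$$
\Sigma_{r,g}^2\lessapprox gR^3H\Big(P^3H+P^4+\frac{P^5}R\Big)\le\frac{R^3H}{g^2}\Big(Q^3H+Q^4+\frac{Q^5}R\Big).
$$

Summing over $r$ and $g$ in (3.2) gives

$$
\Sigma\lessapprox Q^{3/2}R^{5/2}+H^{-1/2}\big(Q^2R^{5/2}+Q^{5/2}R^2\big).
$$

Since $H\ge (QR)^3/X$, this proves (3.1). ∎

*Proof of Theorem 3.* We may assume $\varepsilon\le1/2$. The hypotheses imply $QR\le x^{4/7}$. Apply a smooth partition of unity of relative width $\mathcal L^{-B}$ to each factor of $\tau_3=1*1*1$. There are $\mathcal L^{O(B)}$ pieces supported in $[1,x]$, and Proposition 4 applies to each. The rest of $\tau_3\mathbf 1_{[1,x]}$ is supported within $O(x\mathcal L^{-B})$ of $x$. It is acceptable by (2.1) when $B$ is large in terms of $A$. ∎

## 4. Convolutions with a short factor

**Proposition 5.** *Fix $\eta>0$. Let $Q,U,V\ge1$, $MN\asymp x$, $N\le x^{1/5}$ and $QUV\le x^{3/5}$. Suppose that*

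$$
Qx^\eta\le N,\qquad QU^2V\le x^{1-\eta},\qquad Q^2U^2V^5N^5\le x^{2-\eta}. \tag{4.1}
$$

*Let $\alpha$ be good of length $N$. Let $(\beta_m)_{m\sim M}$ and $\gamma_1,\gamma_2,\gamma_3$ be divisor-bounded. Then*

$$
\mathcal S=\sum_{q\le Q,\ u\le U,\ v\le V}\gamma_1(q)\gamma_2(u)\gamma_3(v)\,\Delta(\alpha*\beta;quv)
$$

*is negligible.*

For $Q=1$, Fouvry's estimate [F2, Théorème, (C.4)] has the further condition $N^{5/4}U^{3/2}V^2<x$. That condition fails at our critical point $U=x^{4/9}$, $N=V=x^{1/9}$.

In the proof we may assume that $\eta$ is small and that the $\gamma_i$ are supported on integers coprime to $a$.

### 4.1. The dispersion method

This part is standard; compare [BFI1] and [M1, §14].

Write $u=u_0u'$ and $v=v_0v'$, where $u',v'$ are rough and all prime factors of $u_0v_0$ are below $z$. The moduli whose $z$-smooth part exceeds $y_0=x^{1/\log\log x}$ contribute negligibly, by Rankin's trick and Cauchy's inequality [M1, Lemma 13.10]. So we may assume $u_0v_0\le y_0$.

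Rename $qu_0v_0,u',v'$ as $q,u,v$, and split dyadically into $q\sim Q$, $u\sim U$, $v\sim V$. The new parameters are at least $1/2$, and they satisfy (4.1) after halving $\eta$. Put $R=UV$. It suffices to treat

$$\mathcal S=\sum_{q\sim Q}\sum_{r\asymp R}\lambda_{q,r}\Delta(\alpha*\beta;qr),$$

where the weight $\lambda_{q,r}$ has two properties:

- it is $\ll(\tau(q)\tau(r))^{O(1)}$ and is supported on rough $r$;
- it is a sum of $\lessapprox1$ products $\gamma_1'(q)\,(\gamma_2'*\gamma_3')(r)$, one for each $(u_0,v_0)$, with $\gamma_i'\lessapprox1$ supported on the three dyadic ranges.

Since $r$ is rough, we may replace $\mathbf 1_{(mn,qr)=1}/\varphi(qr)$ by $\mathbf 1_{(mn,q)=1}/(r\varphi(q))$ at a cost of $O(x\mathcal L^{O(1)}z^{-1/2})$. Put

$$
\mathcal U_q(m)=\sum_{r,n}\lambda_{q,r}\alpha_n\mathbf 1_{mn\equiv a\ (qr)},\qquad\sigma_q=\sum_r\frac{\lambda_{q,r}}r,\qquad\mathcal A_q=\sum_{(n,q)=1}\alpha_n .
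$$

Fix a smooth $\psi\ge\mathbf 1_{[1,2]}$ with compact support in $(0,\infty)$, and let

$$
\mathcal W=\sum_{q\sim Q}\sum_{(m,q)=1}\psi\Big(\frac mM\Big)\Big|\mathcal U_q(m)-\frac{\sigma_q\mathcal A_q}{\varphi(q)}\Big|^2.
$$

Call a quantity *small* if it is $\ll_AMN^2Q^{-1}\mathcal L^{-A}$ for every $A$. By Cauchy's inequality, it suffices to show that $\mathcal W$ is small.

Expand the square. We have $qr\lessapprox x^{3/5}$ and $M\gg x^{4/5}$. So in the cross term and the constant term, Poisson summation in $m$ leaves only the zero frequency. The condition $(n,r)=1$ that arises can be dropped with a small error, because $r$ is rough. Thus, up to a small error,

$$
\mathcal W=\sum_{q,m}\psi\Big(\frac mM\Big)|\mathcal U_q(m)|^2-\widehat\psi(0)M\sum_q\frac{|\sigma_q\mathcal A_q|^2}{q\varphi(q)}. \tag{4.2}
$$

The first sum runs over solutions of $mn_i\equiv a\pmod{qr_i}$, $i=1,2$. These satisfy $n_1\equiv n_2\pmod q$ and $(n_i,qr_i)=1$. The terms with $n_1=n_2$ contribute $O(x\mathcal L^{O(1)})$, which is small.

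Suppose that $n_1\ne n_2$ and that a prime $p\ge z$ divides $(r_1,r_2)$ or $(n_1,n_2)$. Then $qp\mid n_1-n_2$, and either $qp\mid mn_1-a$ or $p\mid n_1$. The number of such quadruples $(q,n_1,n_2,m)$ is

$$\ll\sum_{q\sim Q}\sum_{p\ge z}\frac{MN^2}{(qp)^2}\ll\frac{MN^2}{Qz}.$$

Each quadruple has total weight $\ll\prod_i(\tau(n_i)\tau(mn_i-a))^{O(1)}$. The squares of these weights sum to $O(MN^2Q^{-1}\mathcal L^{O(1)})$. So these terms are small by Cauchy's inequality.

In the remaining terms $(n_2r_1,n_1r_2)=1$. Put $f=(n_1-n_2)/q$. As in [L2, Lemma 2.2], choose $y$ with $yn_2r_1\equiv af\pmod{n_1r_2}$. Then $n_2(qr_1y+a)\equiv an_1\pmod{qn_1r_2}$. Hence $m_0=(qr_1y+a)/n_1$ is an integer, and it is the unique solution modulo $qr_1r_2$ of the two congruences for $m$. Moreover

$$
\frac{m_0}{qr_1r_2}\equiv af\frac{\overline{n_2r_1}}{n_1r_2}+\frac a{qr_1r_2n_1}\pmod1. \tag{4.3}
$$

Apply Poisson summation in $m$. In the zero frequency we replace the condition $(n_2r_1,n_1r_2)=1$ by $(n_1n_2,q)=1$. This adds $O(R^2N^2(Q/N+1/z))$ tuples $(q,r_1,r_2,n_1,n_2)$, so the error is small by Cauchy's inequality. The zero frequency and the last term of (4.2) then combine to give

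$$
\widehat\psi(0)M\sum_{q\sim Q}\frac{|\sigma_q|^2}q\sum_{b\bmod q}^*|\Delta(\alpha;q,b)|^2 .
$$

The Barban–Davenport–Halberstam theorem [BFI1, Theorem 0] gives $\sum_{q\sim Q}\sum_b^*|\Delta(\alpha;q,b)|^2\ll_A N^2\mathcal L^{-A}$, since $Q\le Nx^{-\eta}$. The factor $|\sigma_q|^2\ll(\tau(q)\mathcal L)^{O(1)}$ is removed by Cauchy's inequality. So this expression is small.

The nonzero frequencies contribute $M\mathcal E$, where

$$
\mathcal E=\sum_{\substack{q,r_1,r_2,n_1,n_2\\n_1\equiv n_2\ (q)\\(n_2r_1,n_1r_2)=1}}\frac{\lambda_{q,r_1}\overline{\lambda_{q,r_2}}\,\alpha_{n_1}\overline{\alpha_{n_2}}}{qr_1r_2}\sum_{h\ne0}\widehat\psi\Big(\frac{hM}{qr_1r_2}\Big)e\Big(\frac{hm_0}{qr_1r_2}\Big).
$$

It remains to prove that

$$\mathcal E\lessapprox x^{-\eta/4}N^2/Q. \tag{4.4}$$

### 4.2. A second application of Cauchy's inequality

Put $H=x^\kappa QR^2/M$ and $L=NV$. By (4.1),

$$
H\lessapprox x^{-\eta}L,\qquad H^2N^3V\lessapprox x^{-\eta}U^2. \tag{4.5}
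$$

Fix a smooth $\omega\geq0$ supported in $(1,2)$ with $\sum_{j\in\mathbb Z}\omega(2^{-j/2}y)=1$ for $y>0$. Use it to split $|h|$ into ranges $|h|\sim H_1$. Only $1/2\le H_1\le H$ matters, so we may assume $H\ge1/2$.

The last term of (4.3) changes the phase by $\lessapprox 1/x$. Dropping it costs $\lessapprox N^2H/(Qx)$, which is acceptable in (4.4).

Expand both weights $\lambda$ into products, and write
$$s=n_1,\qquad n=n_2,\qquad c=r_2,\qquad r_1=dv\quad(d\sim U,\ v\sim V).$$
Separate the variables in $\widehat\psi$ by Mellin inversion. This introduces a factor $|h|^{it}$ with $|t|\le x^\kappa$. Put $w(h)=\omega(h/H_1)h^{it}$, so that $w^{(j)}\ll_j(x^\kappa/H_1)^j$.

Let $\Pi(s)$ be the set of triples $\pi=(f,n,v)$ with

$$n\sim N,\qquad v\sim V,\qquad (nv,s)=1,\qquad f\mid s-n,$$

and write $l=nv\asymp L$. Note that $0<|f|\le N$ and $(f,n)=1$, and that $q=(s-n)/f$ is determined by $s$ and $\pi$. Negative $h$ are handled by complex conjugation. So, up to the acceptable error, $\mathcal E\lessapprox\mathcal T/(QR^2)$, where

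$$
\mathcal T=\sum_{s\sim N}\ \sum_{\substack{c\asymp R,\ d\sim U\\(d,sc)=1}}\Big|\sum_{\substack{\pi\in\Pi(s)\\(l,c)=1}}\xi_{s,\pi}\sum_hw(h)\,e\Big(ahf\frac{\overline{dl}}{sc}\Big)\Big|
$$

for some $H_1$, some $t$ and some $|\xi_{s,\pi}|\le1$.

Apply Cauchy's inequality in $s,c,d$, with a smooth majorant $g$ in $c$ and $d$. This gives $\mathcal T^2\ll NRU\mathcal Z$, where

$$
\mathcal Z=\sum_{\mathbf t}\xi_{s,\pi}\overline{\xi_{s,\pi'}}\sum_kb_{\mathbf t}(k)\sum_{(ll'd,sc)=1}g\Big(\frac cR\Big)g\Big(\frac dU\Big)e\Big(k\frac{\overline{ll'd}}{sc}\Big).
$$

Here $\mathbf t=(s,\pi,\pi')$ runs over $s\sim N$ and $\pi,\pi'\in\Pi(s)$, and

$$
b_{\mathbf t}(k)=\sum_{a(hfl'-h'f'l)=k}w(h)\overline{w(h')}.
$$

There are $\lessapprox NL^2$ tuples $\mathbf t$. Put $\mathcal Z_0=N^3U^2V^3$. Then $NRU\mathcal Z_0=N^4R^4$, so (4.4) follows from

$$\mathcal Z\lessapprox x^{-\eta/2}\mathcal Z_0. \tag{4.6}$$

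**The terms $k=0$.** Let $D_{\mathbf t}$ count the solutions of $hfl'=h'f'l$ with $0<|h|,|h'|\le2H$. Fix $s,h,n',v'$. Since $(f,n)=1$, we have $n\mid hn'v'$. Next $f\mid s-n$, and finally $h'f'v\mid hfl'$. The divisor bound gives

$$\sum_{\mathbf t}D_{\mathbf t}\lessapprox NHL. \tag{4.7}$$

So the terms $k=0$ contribute $\lessapprox RU\cdot NHL\lessapprox x^{-\eta}\mathcal Z_0$.

### 4.3. A large sieve inequality for the exceptional spectrum

Put $\mathfrak q=sll'\asymp NL^2$. The sequence $b_{\mathbf t}$ is supported on $|k|\ll HNL\ll\mathfrak q$. Define

$$
A_{\mathbf t}^2=\|b_{\mathbf t}\|_2^2+H^2(f'l,l'),\qquad Y=\max(1,H/N).
$$

**Lemma 6.** *For $1/2\le K\ll\mathfrak q$ and either sign, the sequence $\big(\omega(k/K)\,b_{\mathbf t}(\pm k)\big)_{k\sim K}$ has $\mathrm{LS}(\mathfrak q,A_{\mathbf t},Y)$.*

*Proof.* By (K1), we may assume that $Y=H/N$ and $X\ge1$. Apply (K2) to the sequence twisted by $e(k\xi/K)$. The moduli that occur are $c=j\mathfrak q\asymp KX$, so

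$$1\le j\ll Y/(1+\xi^2). \tag{4.8}$$

Let $\mathcal B_c$ denote the sum over $k_1,k_2$ in (K2). It suffices to show that $\mathcal B_c/c\lessapprox H^2(f'l,l')/j$.

Expand the smooth function $\omega(y_1)\omega(y_2)\Phi(KX\sqrt{y_1y_2}/c)\,e((y_2-y_1)\xi)$ as a Fourier integral in $y_i=k_i/K$, and open the Kloosterman sum. This gives

$$
\mathcal B_c\ll\iint_{|\zeta_1+\xi|,\,|\zeta_2-\xi|\le x^\kappa}\ \sum_{y\bmod c}^*B\Big(\frac yc+\frac{\zeta_1}K\Big)B\Big(\frac{\bar y}c+\frac{\zeta_2}K\Big)\,d\zeta_1\,d\zeta_2,
$$

where $B(\phi)=\max_\pm|\sum_kb_{\mathbf t}(k)e(\pm k\phi)|$.

The sum defining $B$ factors into smooth sums over $h$ and $h'$. So $B(\phi)\ll H_1^2$. With $\delta=x^{2\kappa}/H_1$, we also have $B(\phi)\ll_A x^{-A}$ unless

$$
\|afl'\phi\|\le\delta\qquad\text{and}\qquad\|af'l\phi\|\le\delta. \tag{4.9}
$$

Put $c_0=c/l'=jsl$ and $G=afc/K$. Apply the first condition of (4.9) to both factors $B$. It shows that there are integers $u_1,u_2$ with

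$$
u_1\equiv afy,\quad u_2\equiv af\bar y\pmod{c_0},\qquad|u_i+G\zeta_i|\le\delta c_0 .
$$

These integers are nonzero, because $0<|af|\ll N$ while $c_0\gg N^2$. They satisfy

$$u_1u_2\equiv(af)^2\pmod{c_0},\qquad |u_i|\le P:=\delta c_0+|G|(|\xi|+x^\kappa).$$

By the divisor bound there are $\lessapprox1+P^2/c_0$ such pairs. For each pair, the set of possible $(\zeta_1,\zeta_2)$ has measure $\ll\min(x^\kappa,\delta c_0/|G|)^2$. By (4.8), the product of these two bounds is

$$
\lessapprox1+(1+\xi^2)\delta^2c_0\lessapprox1+\frac{Ysl}{H_1^2}\ll1+\frac{HL}{H_1^2}.
$$

Now fix $u_1$ and $\zeta_1$, and count the residues $y$. There are at most $(af,c_0)\ll N$ possibilities for $y$ modulo $c_0$. Given one of them, say $y^*$, write $y=y^*+ic_0$ with $i$ taken modulo $l'$. The second condition of (4.9) confines $af'li/l'$ to a fixed arc of length $2\delta$ modulo $1$. This leaves $\ll(f'l,l')+\delta l'$ values of $i$.

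Combining these counts, and using $H_1\le H\ll L$, we get

$$
\frac{\mathcal B_c}c\lessapprox\frac{H_1^4}{jNL^2}\Big(1+\frac{HL}{H_1^2}\Big)\,N\Big((f'l,l')+\frac L{H_1}\Big)\ll\frac{HL\,\big(H^2(f'l,l')+HL\big)}{jL^2}\ll\frac{H^2(f'l,l')}j .\qquad∎
$$

### 4.4. The terms $k\neq0$

Taking differences of two representations of $k$ shows that $\|b_{\mathbf t}\|_2^2\ll H^2(1+D_{\mathbf t})$. Since $(f',n')=1$, we have $(f'l,l')\le(f',v')(l,l')$. Summing first over $\pi$ and then over $v'$ gives $\sum_{\mathbf t}(f'l,l')\lessapprox NL^2$. Together with (4.7), this yields

$$\sum_{\mathbf t}A_{\mathbf t}^2\lessapprox H^2NL^2=H^2N^3V^2 .$$

Each pair $(ll',s)$ comes from $\lessapprox1$ tuples $\mathbf t$. So we can split the tuples into $\lessapprox1$ families, in each of which this pair determines $\mathbf t$ and $ll'$ lies in one dyadic range. We also split $k$ by its sign and by the partition $\omega(|k|/K)$.

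By Lemma 6 we may apply (K3) with

$$\mathsf C=UV,\qquad\mathsf D=U,\qquad\mathsf R\asymp N^2V^2,\qquad\mathsf S=N,\qquad K\ll\mathsf{RS}.$$

Since $\mathsf C\ll\mathsf{DR}$ and $Y\ge H/N$,

$$
\mathcal I^2\ll U^2V^5N^6\Big(1+\frac U{N^2VH^{1/2}}\Big).
$$

Hence the contribution $\mathcal Z_{\ne}$ of the terms $k\neq0$ satisfies

$$
\frac{|\mathcal Z_{\ne}|^2}{\mathcal Z_0^2}\lessapprox\frac{H^2N^3V}{U^2}+\frac{H^{3/2}N}U=\frac{H^2N^3V}{U^2}+\Big(\frac{H^2N^3V}{U^2}\cdot\frac HL\Big)^{1/2}\lessapprox x^{-\eta},
$$

by (4.5). This proves (4.6), and with it Proposition 5. ∎

## 5. Proof of Theorems 1 and 2

We may assume that $\varepsilon$ is small. Let $\eta>0$ be sufficiently small in terms of $\varepsilon$. In Theorem 1 we put $q_3=1$ and $\theta_3=0$.

All hypotheses are preserved when the $\theta_i$ decrease. So we may split dyadically and assume $q_i\asymp x^{\theta_i}$. Put $\theta=\theta_1+\theta'$. By the Bombieri–Vinogradov theorem we may assume $\theta>\frac12-\frac\varepsilon{10}$.

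In case (i) of Theorem 1, the conditions (1.3) hold, and

$$16\theta_1+107\theta_2=\tfrac{91}4(\theta_1+5\theta_2)-\tfrac{27}4\theta<20.$$

So (1.2) holds in every case. From (1.2) we get $198\theta\le91+\frac{41}2$ and $91\theta'\le\frac{41}2-16\theta$. Therefore

$$
\theta<0.564,\qquad\theta'<0.138,\qquad3\theta_1+5\theta'<1.97,\qquad\theta_1+8\theta'<1.47,\qquad\theta_1\le1-\theta-\varepsilon. \tag{5.1}
$$

Write

$$\mathcal D(f)=\sum_{q_1,q_2,q_3}\lambda_1(q_1)\lambda_2(q_2)\lambda_3(q_3)\,\Delta(f;q_1q_2q_3).$$

### 5.1. Decomposition

By (2.1), we may discard the integers below $x\mathcal L^{-B}$ for large $B$, and we may insert the higher prime powers. After partial summation, a dyadic subdivision and a renaming of $x$ and $\varepsilon$, it suffices to show that $\mathcal D(\Lambda\mathbf 1_z\mathbf 1_{(x,x']})$ is negligible for $x<x'\le2x$.

Heath-Brown's identity [HB] states that on $[1,2x]$,

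$$
\Lambda=\sum_{j=1}^6(-1)^{j-1}\binom6j\,\mu_0^{*j}*1^{*(j-1)}*\log,\qquad\mu_0=\mu\mathbf 1_{[1,(2x)^{1/6}]}.
$$

Multiply it by the completely multiplicative function $\mathbf 1_z$. Split each variable into intervals $I_i=[N_i,(1+\mathcal L^{-B})N_i)$. We discard the boxes whose product range is not contained in $(x,x']$, and we replace the logarithm by a constant on each interval. By (2.1), the total cost is $O(x\mathcal L^{O(1)-B/2})$.

There remain $\mathcal L^{O(B)}$ convolutions

$$f=f_1*\cdots*f_J,\qquad J\le12,\qquad N_1\cdots N_J\asymp x.$$

Each $f_i$ is $\mathbf 1_z\mathbf 1_{I_i}$ or $\mu\mathbf 1_z\mathbf 1_{I_i}$, and the second form occurs only if $N_i\le(2x)^{1/6}$. It suffices to show that each $\mathcal D(f)$ is negligible.

Every subconvolution of length at least $x^{\eta/2}$ is good. To check the Siegel–Walfisz condition, extract the largest prime factor $p\ge z$ of its longest variable, and fix all other factors. Then $p$ runs over an interval with a constant coefficient, and the Siegel–Walfisz theorem saves any power of $\log z$. The condition $p\nmid d$ removes at most $\tau(d)$ primes.

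Put $\nu_i=\log N_i/\log(N_1\cdots N_J)$, so that $\sum\nu_i=1$. Put $\theta^*=\theta+\varepsilon/2$, which exceeds $1/2$.

### 5.2. A subsum in $[1-\theta^*,\theta^*]$

If some subsum of the $\nu_i$ lies in this interval, then (E1) applies by (1.2) and (5.1), with the weights $\lambda_1$ and $\lambda_2*\lambda_3$.

### 5.3. A subsum $\nu$ in $[\eta,\frac16+\eta]$

Apply Proposition 5, with $\eta/2$ in place of $\eta$, taking $u=q_1$ and choosing $q$ and $v$ as follows.

| Range of $\nu$ | $q$ | $v$ | Bound for the exponent of $Q^2U^2V^5N^5$ |
|---|---|---|---|
| $[\eta,\ \theta_3+\eta]$ | $1$ | $q_2q_3$ | $2\theta_1+5\theta_2+10\theta_3+5\eta$ |
| $[\theta_3+\eta,\ \theta'+\eta]$ | $q_3$ | $q_2$ | $2\theta_1+10\theta_2+7\theta_3+5\eta$ |
| $[\theta'+\eta,\ \frac16+\eta]$ | $q_2q_3$ | $1$ | $2\theta+\frac56+5\eta<1.97$ |

In every row $QU^2V\asymp x^{2\theta_1+\theta'}\le x^{1-\varepsilon}$. So (4.1) holds whenever (1.3) does. This covers Theorem 2 and case (i) of Theorem 1.

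In case (ii) the third row still applies, and it remains to treat $\eta\le\nu\le\theta_2+\eta$.

If $\nu\ge2\theta-1+\eta$, we use (E2). It applies because $\theta_2+\frac43\theta=\frac16(8\theta_1+14\theta_2)\le\frac56-\frac\varepsilon6$.

Otherwise we use Proposition 5 with $q=1$ and $v=q_2$. It applies because

$$
2\theta_1+5\theta_2+5\nu\le\tfrac{12}5(2\theta_1+\theta_2)+\tfrac9{10}(8\theta_1+14\theta_2)-5+5\eta\le1.9+5\eta .
$$

### 5.4. The remaining convolutions

Suppose now that no subsum lies in $[\eta,\frac16+\eta]\cup[1-\theta^*,\theta^*]$. Then the $\nu_i$ below $\eta$ have total less than $\eta$. Every other $\nu_i$ exceeds $\frac16+\eta$, and the corresponding factor is $\mathbf 1_z\mathbf 1_{I_i}$. Call these factors *large*. There are at most five of them.

**At most three large factors.** In each large factor we make two replacements.

First, we replace $\mathbf 1_{I_i}(n)$ by a smooth function $\psi_i(n/N_i)$ whose transitions have relative length $\mathcal L^{-C}$, with $C$ large.

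Second, we replace $\mathbf 1_z$ by $\lambda^+*1$, where $\lambda^+$ is the $1$-bounded upper bound sieve weight of level $x^\eta$. The fundamental lemma [IK, §6.4] gives

$$
\sum_{n\le2N_i}|(\lambda^+*1)(n)-\mathbf 1_z(n)|\ll N_i\exp\big(-\eta(\log\log x)^3\big)+x^\eta .
$$

By (2.1), both replacements are acceptable.

Now fix the sieve divisors and the variables of the small factors. Their product $m$ is $\ll x^{4\eta}$, and only moduli coprime to $m$ contribute. What remains is a smooth convolution as in Proposition 4, in the residue class $a\bar m$. If there are fewer than three large factors, we add factors supported at $1$. The class $a\bar m$ is represented by one integer $b$ for all the moduli in question.

By (1.2) and (5.1), Proposition 4 applies with $\varepsilon/2$ in place of $\varepsilon$, with $q=q_1$ and $r=q_2q_3$. The total is $\lessapprox x^{4\eta}\cdot x^{1-\varepsilon/40}$, which is negligible.

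**Four or five large factors.** Merge the small factors into the largest one. We obtain good sequences with exponents $e_1\ge\dots\ge e_k>\frac16$ of sum $1$, where $k\in\{4,5\}$. A subsum that is at least $\frac12$ exceeds $\theta^*$, and a subsum that is at most $\frac12$ is below $1-\theta^*$.

Since $0.499<\theta<0.564$, we have

$$\tfrac{153}{224}-\tfrac\theta7>0.602,\qquad\tfrac{57}{32}-\theta>1.217,\qquad 1+\theta>1.499.$$

By (E3), it therefore suffices to find disjoint subsums $s,t$, omitting at least one factor, with $s+t\ge\frac12$ and either

$$
\text{(a)}\quad t\le\tfrac12,\quad s+t\le\tfrac35,\quad4s+t\le1.215,
$$

or

$$
\text{(b)}\quad2s+3t\le1.495,\quad5s+2t\le1.95,\quad4s+3t\le1.95 .
$$

*Case $k=5$.* Take $s=e_5$ and $t=e_3+e_4$. Then $\frac12<s+t\le\frac35$ and $t<\frac12$. Also $s\le\frac15$, so $4s+t\le\frac65$. Thus (a) holds.

*Case $k=4$ and $e_2+e_3\ge\frac12$.* Take $s=e_3$ and $t=e_2$. Then $s\le t$ and $s+2t\le1-e_4<\frac56$. Hence

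$$2s+3t\le\tfrac53(s+2t)<\tfrac{25}{18},\qquad5s+2t\le4s+3t\le\tfrac73(s+2t)<\tfrac{35}{18}.$$

Thus (b) holds.

*Case $k=4$ and $e_2+e_3<\frac12$.* Take $s=e_4$ and $t=\min(e_1,e_2+e_3)$. Both $e_1+e_4$ and $e_2+e_3+e_4$ exceed $\frac12$, so $s+t>\frac12$. Also

$$t\le\min\Big(1-3s,\ \frac{1-s}2\Big).$$

If $s\le0.215$, then $t<\frac12$, $\ s+t\le\min(1-2s,\frac{1+s}2)\le\frac35$ and $4s+t\le1+s\le1.215$. Thus (a) holds.

If $s>0.215$, then $2s+3t\le3-7s<1.495$, $\ 5s+2t\le2-s<1.95$ and $4s+3t\le3-5s<1.95$. Thus (b) holds.

So $\mathcal D(f)$ is negligible in all cases. This proves Theorems 1 and 2. ∎
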